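\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\1}{{\bf 1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{{\bf e}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Vect}{{\rm Vec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Minkowski type bounds for VOAs]{On Minkowski type bounds for the automorphism groups of vertex operator algebras}
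\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a holomorphic vertex operator algebra of central charge $c$ with trivial weight one space has at most $\exp(c^{1+o(1)})$ automorphisms.
The same bound holds for the outer automorphism group of any strongly rational vertex operator algebra whose irreducible modules are simple currents, and for its fusion group if the weight one space is trivial.
The exponent $1$ is best possible.
\end{abstract}

\maketitle

\section*{Introduction}
Vertex operator algebras (VOAs) often behave like even lattices, with the central charge in place of the rank.
An instance is Shimakura's solution \cite{Sh2} of the isomorphism problem for the VOAs $V_L^+$, which runs parallel to the solution for the lattices obtained from binary codes.
The difficult cases there involve two finite groups.
One is the fusion group, which is defined when all irreducible modules are simple currents.
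The other is the outer automorphism group, which may contain elements not coming from the lattice.
For $V_L^+$, both can be computed from $L$.
For a VOA given without a lattice, it is not clear that the central charge controls either of them.

For lattices, the basic result is Minkowski's theorem \cite{Mi}: the isometry group of a lattice of rank $n$ has order at most $(2n)!$.
For VOAs, the automorphism group is known in many families.
These include the moonshine VOA $V^\natural$ (\cite{FLM}), lattice VOAs (\cite{DN}), several of their cyclic orbifolds (\cite{Sh1,LS}), and the holomorphic VOAs of central charge $24$ with $V_1\ne0$ (\cite{BLS}).
In general, Dong and Griess \cite{DG} showed that $\Aut(V)$ is an algebraic group if $V$ is finitely generated.
Han \cite{Ha} recently proved that all derivations of a strongly rational VOA are inner.
Hence $\Out(V)=\Aut(V)/\Inn(V)$ is finite, where $\Inn(V)$ is generated by the exponentials of the zero modes of $V_1$.
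This gives no estimate of the order.
We know of no bound in the literature in terms of the central charge, even for holomorphic VOAs with $V_1=0$.

\medskip

In this article, we prove such a bound with the optimal exponent.
We call a strongly rational VOA {\it pointed} if all of its irreducible modules are simple currents, and we write $R(V)$ for its fusion group.
Holomorphic VOAs and their cyclic orbifolds are pointed.
So are $V_L$ and, when $\sqrt2L^*$ is even, $V_L^+$.
Unitarity is not assumed anywhere.

\begin{thmA}
For any $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every pointed VOA $V$ of central charge $c$ satisfies
$$|\Out(V)|\le\exp(C_\varepsilon c^{1+\varepsilon}).$$
In particular, a holomorphic VOA with $V_1=0$ has at most $\exp(C_\varepsilon c^{1+\varepsilon})$ automorphisms.
\end{thmA}

Theorem A is deduced from the following theorem, which says that a large fusion group forces the existence of weight one vectors.

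\begin{thmB}
For any $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every pointed VOA $V$ of central charge $c$ with $V_1=0$ satisfies
$$|R(V)|\le\exp(C_\varepsilon c^{1+\varepsilon}).$$
\end{thmB}

Table \ref{Table} shows that the exponent $1$ cannot be lowered in either theorem; for its last row, see \cite[Lemmas 3.6 and 3.7]{Sh2}.
Neither hypothesis of Theorem B can be dropped, as $V_L$ and $V_L^+$ for lattices $L$ of rank one show.
Theorem B also applies to H\"ohn's approach \cite{Ho} to the classification of holomorphic VOAs.
It bounds the determinant of the lattice associated with $V$ in terms of $c-{\rm rank}\,V_1$ alone (Corollary \ref{Cdet}).

\begin{table}[ht]
\caption{Upper bounds and examples in rank or central charge $c$}\label{Table}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Group & Upper bound & Example & Order in the example\\ \hline\hline
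$O(L)$ & $(2c)!$ & $\Z^c$ & $2^cc!$\\ \hline
$\Out(V)$ & $\exp(C_\varepsilon c^{1+\varepsilon})$ & $(V^\natural)^{\otimes c/24}$ & at least $(c/24)!$\\ \hline
$R(V)$, $V_1=0$ & $\exp(C_\varepsilon c^{1+\varepsilon})$ & $(V_{\sqrt2E_8}^+)^{\otimes c/8}$ & $2^{5c/4}$\\ \hline
\end{tabular}
\end{center}
\end{table}

The proof has four steps, of which the first three give Theorem B.

(i): We show that the irreducible modules of lowest weight at most $2c$ form a set $B\subset R(V)$ with $|B|=e^{O(c)}|R(V)|^{1/2}$ and $|B+B|\le e^{O(c)}|B|$.

(ii): We apply the Freiman--Ruzsa theorem, with the bounds of \cite{San,Ra}, and a large spectrum argument in the style of \cite{GR,San}.
This gives a set $S$ of modules of weight $O(c)$, not much smaller than $B$, whose mutual monodromies are described by a real matrix with small entries and small rank.

(iii): We cancel these monodromies by free boson factors, which turns the four-point functions into polynomials.
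If $V_1=0$, then one coefficient of these polynomials forms an invertible diagonal matrix indexed by $S$.
Its rank can be estimated as in the bound for spherical sets with few distances (\cite{DGS}).
Hence $S$ is small, and so is $R(V)$.

(iv): Let a finite solvable group $H$ act on a holomorphic VOA with $V_1=0$.
By a theorem of Johnson-Freyd \cite{JF}, its anomaly can be cancelled in a tensor product of $24$ Galois conjugates.
An orbifold construction then gives a pointed VOA with fusion group of order $|H/[H,H]|^2$.
Theorem B and a group theoretical result of Sabatini \cite{Sab} bound $|\Aut(V)|$.
The general case is reduced to this one by self-dual $p$-adic codes of length $48$, in the manner of Zarhin's trick for abelian varieties.

We do not reach the order $c\log c$ of Minkowski's theorem, and we do not compute $C_\varepsilon$ (see Remark \ref{Rfinal}).

\section{Preliminaries}
This section fixes notation and states the known results that we use.
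We set $\e(t)=e^{2\pi it}$.
All constants implied by $O(\cdot)$ are absolute.
The constant $C_\varepsilon$ depends only on $\varepsilon$, and may change from one statement to the next.

\subsection{Fusion groups}
We refer to \cite{FLM,FHL} for VOAs, modules and intertwining operators.
A VOA over $\C$ is {\it strongly rational} if it is simple, rational, $C_2$-cofinite, self-dual and of CFT type.
Its modules then form a modular tensor category (\cite{Hu2}), and their lowest weights are rational (\cite{DLM}).
Holomorphic VOAs are understood to be strongly rational.
We write $V_{\le n}=\bigoplus_{m\le n}V_m$.

Let $V$ be pointed.
We write $R(V)$ additively.
Let $M^x$ be the irreducible module corresponding to $x\in R(V)$, and let $h(x)$ be its lowest weight.
The contragredient module of $M^x$ is $M^{-x}$, and $h(-x)=h(x)$.
Set
$$b(x,y)=h(x+y)-h(x)-h(y)\in\Q/\Z.$$
The monodromy of $M^x$ and $M^y$ is $\e(b(x,y))$.
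Hence $b$ is bilinear and non-degenerate, and $b(x,x)=-b(x,-x)\equiv2h(x)\pmod\Z$.
Let $\ch_x(\tau)=\tr_{M^x}\e(\tau(L_0-c/24))$.

\begin{pro}[{\cite[Sections 3 and 4]{EMS}}]\label{PEMS}
Let $V$ be a pointed VOA of central charge $c$ such that $h(x)>0$ for all $x\ne0$.
\begin{enumerate}
\item The function $h$ modulo $\Z$ is a quadratic form on $R(V)$, $c$ is an integer, and
$$\ch_x(-1/\tau)=|R(V)|^{-1/2}\sum_{y\in R(V)}\e(-b(x,y))\,\ch_y(\tau).$$
\item If $\Lambda\subset R(V)$ is a subgroup with $h(\Lambda)\subset\Z$ and $|\Lambda|^2=|R(V)|$, then $\bigoplus_{x\in\Lambda}M^x$ has a structure of a holomorphic VOA extending $V$.
\end{enumerate}
\end{pro}

We will see in Lemma \ref{Lweight} that the hypothesis on $h$ always holds.
In (2), any automorphism of $V$ which preserves $\Lambda$ lifts to the extension (\cite[Theorem 3.3]{Sh1}).

\subsection{Weight one spaces}
Let $V$ be strongly rational of central charge $c$.
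The Lie algebra $V_1$ is reductive.
Let $\h$ be a Cartan subalgebra, $\ell=\dim\h$, and let $W$ be the commutant of $\h$ in $V$.

\begin{pro}[\cite{Ma,CKLR,KM}]\label{PCoset}
The commutant of $W$ is the lattice VOA $V_L$ of a positive-definite even lattice $L$ of rank $\ell$.
The VOA $W$ is strongly rational of central charge $c-\ell$, and $W_1=0$.
There are a lattice $\Gamma$ with $L\subset\Gamma\subset L^*$ and simple current $W$-modules $W^\alpha$ such that
$$V=\bigoplus_{\alpha\in\Gamma/L}W^\alpha\otimes V_{\alpha+L}$$
is a simple current extension of $W\otimes V_L$.
If $V$ is holomorphic, then $\Gamma=L^*$ and the $W^\alpha$ are pairwise non-isomorphic.
\end{pro}

We call $L$ the {\it lattice associated with} $V$.

\begin{pro}[\cite{DG,Ha}]\label{PHan}
If $V$ is strongly rational and $V_1=0$, then $\Aut(V)$ is finite.
\end{pro}

\subsection{Orbifolds of holomorphic VOAs}
Let $V$ be holomorphic and let $H$ be a finite solvable subgroup of $\Aut(V)$.
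For $g\in H$, let $V(g)$ be the unique irreducible $g$-twisted $V$-module (\cite{DLM}).
For a field automorphism $\gamma$ of $\C$, let ${}^\gamma V$ be the VOA obtained from $V$ by base change along $\gamma$.
It is holomorphic, it has the same central charge and character as $V$, and $H$ acts on it.
We write $H^3(H,\C^\times)$ additively; it is annihilated by $|H|$.

\begin{pro}\label{POrb}
\begin{enumerate}
\item {\rm (\cite{CM,DRX})} The VOA $V^H$ is strongly rational, and every irreducible $V^H$-module occurs in some $V(g)$.
\item {\rm (\cite{EMS})} If $H$ is cyclic, then $V^H$ is pointed, and $V^H$ does not occur in $V(g)$ for $g\neq1$.
\item {\rm (\cite{Mc,DNR})} The twisted modules determine a class $\omega(V)\in H^3(H,\C^\times)$, called the anomaly.
The category of $V^H$-modules is braided equivalent to the Drinfeld center $\mathcal Z(\Vect_H^{\omega(V)})$.
For diagonal actions, $\omega(V\otimes V')=\omega(V)+\omega(V')$.
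\item {\rm (\cite{JF})} If $\gamma(\zeta)=\zeta^u$ for all $|H|$-th roots of unity $\zeta$, then $\omega({}^\gamma V)=u^2\omega(V)$.
\end{enumerate}
\end{pro}

\subsection{Sumsets and finite groups}
Let $D$ be a finite abelian group.
For $P\subset D$, we write $nP$ for the set of all sums of $n$ elements of $P$.
A {\it convex coset progression} of dimension $d$ is a set $P=K+\varphi(Q\cap\Z^d)$, where $K$ is a subgroup of $D$, $\varphi:\Z^d\to D$ is a homomorphism, and $Q=-Q$ is a convex body in $\R^d$.
Thus $0\in P=-P$.

\begin{lem}\label{Lcover}
\begin{enumerate}
\item If $P$ is a convex coset progression of dimension $d$, then $nP$ is covered by $(3n)^d$ translates of $P$.
\item {\rm (Ruzsa)} If $X,A\subset D$ and $A\ne\emptyset$, then $X$ is covered by $|X+A|/|A|$ translates of $A-A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Take a maximal set of points $t\in nQ\cap\Z^d$ such that the sets $t+\frac12Q$ are disjoint.
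By comparing volumes, it has at most $(2n+1)^d$ elements.
By maximality, the sets $t+(Q\cap\Z^d)$ cover $nQ\cap\Z^d$.

(2): Take a maximal set of points $t\in X$ such that the sets $t+A$ are disjoint.
\end{proof}

The following form of the Freiman--Ruzsa theorem is due to Sanders and Konyagin for $\theta>3$ (\cite{San}), and to Raghavan for $\theta>1$ (\cite{Ra}).

\begin{thm}\label{TFR}
For any $\theta>1$ there is a constant $C$ with the following property.
Let $A\subset D$ be non-empty with $|A+A|\le K|A|$, and set $T=C(\log2K)^\theta$.
Then $A$ is covered by at most $e^T$ translates of a convex coset progression of dimension at most $T$ and size at most $e^T|A|$.
\end{thm}

The next theorem depends on the classification of finite simple groups.
It is used only for Theorem A.

\begin{thm}[\cite{Sab}]\label{TSab}
There is an absolute constant $\kappa>0$ such that every finite group of order $n\ge16$ has a nilpotent subgroup of class at most $2$ and of order at least $n^{\kappa/\log\log n}$.
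\end{thm}

\section{Bounds for fusion groups}
Throughout this section, $V\neq\C\1$ is a pointed VOA of central charge $c$, and $D=R(V)$.

\subsection{Four-point functions of simple currents}
In this subsection, we derive inequalities for the lowest weights from four-point functions.

For $x\in D$, choose lowest weight vectors $\psi_x\in M^x$ and $\psi_x^*\in M^{-x}$ with $\langle\psi_x^*,\psi_x\rangle=1$.
By the symmetries of intertwining operators (\cite{FHL}), the $V_0$-component of a non-zero intertwining operator of type $M^x\times M^{-x}\to V$ is, on the lowest weight spaces, a non-zero multiple of the natural pairing.
Hence there is such an operator $\mathcal Y_x$ with
$$\mathcal Y_x(\psi_x,z)\psi_x^*=z^{-2h(x)}\sum_{m\ge0}v_{x,m}z^m,\qquad v_{x,m}\in V_m,\quad v_{x,0}=\1.$$
For $y\in D$, define a linear form on $V$ by $\phi_y(v)=\langle\psi_y^*,Y_{M^y}(v,1)\psi_y\rangle$, and set
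\begin{equation}
G_{x,y}(z)=\sum_{m\ge0}\phi_y(v_{x,m})z^m.\label{EG}
\end{equation}

\begin{lem}\label{L4pt}
There is a polynomial $P_{x,y}$ with $P_{x,y}(0)=1$ such that
\begin{gather*}
G_{x,y}(z)=(1+z)^{h(x+y)-h(x)-h(y)}P_{x,y}(z),\\
\deg P_{x,y}\le2h(x)+2h(y)-h(x+y)-h(x-y).
\end{gather*}
If $x=y$, then the last inequality is an equality.
\end{lem}
\begin{proof}
We use the convergence, associativity and commutativity of intertwining operators (\cite{Hu1}).
The series $z^{-2h(x)}G_{x,y}(z)$ is an iterate of intertwining operators, with $\psi_x,\psi_x^*,\psi_y$ placed at $1+z,1,0$.
It converges for $0<|z|<1$, and it continues to a multivalued holomorphic function on $\C\setminus\{0,-1\}$.
Since all the modules are simple currents, its branches are proportional.
For $0<|1+z|<1$ and for $|1+z|>1$, it is given respectively by products
$$\langle\psi_y^*,\mathcal Y^1(\psi_x^*,1)\mathcal Y^2(\psi_x,1+z)\psi_y\rangle,\qquad
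\langle\psi_y^*,\mathcal Y^3(\psi_x,1+z)\mathcal Y^4(\psi_x^*,1)\psi_y\rangle$$
with intermediate modules $M^{x+y}$ and $M^{y-x}$.
The exponents of $1+z$ lie in $h(x+y)-h(x)-h(y)+\Z_{\ge0}$ in the first product, and in $h(y)-h(x)-h(x-y)-\Z_{\ge0}$ in the second.
Hence the function $P_{x,y}$ defined by the formula in the lemma is entire.
Its growth at infinity shows that it is a polynomial satisfying the degree bound.

Let $x=y$.
Since $G_{x,x}\ne0$, both $\mathcal Y^3$ and $\mathcal Y^4$ are non-zero.
Then $\mathcal Y^4(\psi_x^*,1)\psi_x$ has a non-zero component in $V_0$, and $\langle\psi_x^*,\mathcal Y^3(\psi_x,1+z)\1\rangle\ne0$.
Thus the largest possible exponent occurs in the second product.
\end{proof}

\begin{lem}\label{Lweight}
Let $x,y\in D$.
\begin{enumerate}
\item $h(x+y)+h(x-y)\le2h(x)+2h(y)$.
\item If $x\ne0$, then $h(x)>0$.
\item If $x\ne0$ and $V_1=0$, then $h(x)\ge1/4$.
\end{enumerate}
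\end{lem}
\begin{proof}
(1): This follows from $\deg P_{x,y}\ge0$.

(2): By (1), $h(2x)\le4h(x)$.
Applying this where $h$ is minimal, we obtain $h\ge0$ on $D$.
Assume that $h(x)=0$.
By (1), for any $y$ the periodic sequence $h(y+jx)$, $j\in\Z$, is concave, and hence constant.
Thus $b(x,y)=0$ for all $y$, and $x=0$.

(3): If $P_{x,x}$ were constant, then $h(2x)=4h(x)$ and $G_{x,x}(z)=(1+z)^{2h(x)}$.
This contradicts $v_{x,1}=0$ by (2).
Hence $4h(x)-h(2x)=\deg P_{x,x}\ge1$.
\end{proof}

Set $B(H)=\{x\in D\mid h(x)\le H\}$.
By Lemma \ref{Lweight},
\begin{equation}
B(H)=-B(H),\qquad B(H)+B(H')\subset B(2H+2H').\label{Esum}
\end{equation}

\subsection{Modules of small weight}
In this subsection, we show that $B(2c)$ has small doubling.

By Proposition \ref{PEMS} (1), the function $e^{-\pi c/12t}\ch_0(it)$ is bounded for $0<t\le1$.
Since $V$ is infinite-dimensional, $c$ is a positive integer.
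Taking $t=\sqrt{c/24M}$, we obtain
\begin{equation}
\limsup_{M\to\infty}M^{-1/2}\log\dim V_{\le M}\le2\pi\sqrt{c/6}.\label{ECardy}
\end{equation}
We need an estimate which is uniform in $V$.
A crude constant is enough for our purpose.

\begin{lem}\label{Ldim}
For all $n\ge0$, $\dim V_n\le e^{4\sqrt{cn}}$.
\end{lem}
\begin{proof}
We may assume $n\ge1$.
By (\ref{ECardy}) and $2\pi/\sqrt3<4$, it suffices to prove that $(\dim V_n)^k\le\dim V_{\le2nk^2}$ for all $k\ge1$.
Fix distinct non-zero complex numbers $z_1,\dots,z_k$.
For $a=a^1\otimes\dots\otimes a^k\in V_n^{\otimes k}$, the weight $j$ component of $Y(a^1,z_1)\cdots Y(a^k,z_k)\1$ is a rational function of the $z_i$ with poles only on the diagonals.
Its value defines a linear map $\Phi_j:V_n^{\otimes k}\to V_j$.
Assume that a non-zero $a\in V_n^{\otimes k}$ satisfies $\Phi_j(a)=0$ for all $j\le2nk^2$.

Since the invariant form $(\cdot,\cdot)$ of $V$ is non-degenerate, the linear forms $v\mapsto(\1,u_{m+n-1}v)$ with $u\in V_m$, $m\le n$, span the dual of $V_n$.
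Choose $u^i\in V_{m_i}$, $m_i\le n$, such that the tensor product of the corresponding forms does not vanish at $a$.
Let $F(z,w)$ be the rational function
$$(\1,Y(u^1,w_1)\cdots Y(u^k,w_k)Y(a^1,z_1)\cdots Y(a^k,z_k)\1),$$
extended linearly in $a$.
Then $F(z,w)\prod_i(w_i-z_i)^{m_i+n}$ has a non-zero limit as $w\to z$.
Hence we can fix distinct non-zero $w_1,\dots,w_k$, different from the $z_i$, with $F(z,w)\ne0$.

Consider the non-zero rational function $r(t)=F(tz,w)$.
Its poles in $\C^\times$ come from the factors $w_j-tz_i$, so their total order is at most $2nk^2$.
Near $t=0$,
$$r(t)=\sum_jt^{j-kn}(\1,Y(u^1,w_1)\cdots Y(u^k,w_k)\Phi_j(a)),$$
so $r$ vanishes at $0$ to order greater than $2nk^2-kn$.
Set $m=\sum m_i$.
By homogeneity, $r(t)=t^{-kn-m}F(z,w/t)$.
The same expansion, with the roles of $z$ and $w$ exchanged, shows that $F(z,sw)$ has a pole of order at most $m$ at $s=0$.
Hence $r$ vanishes at $\infty$ to order at least $kn$.
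Thus $r$ has more zeros than poles, which is a contradiction.
\end{proof}

Set $f(x)=\ch_x(i)$.
Then $f$ is positive and even, and Proposition \ref{PEMS} (1) gives
\begin{equation}
\sum_{y\in D}f(y)\e(b(x,y))=|D|^{1/2}f(x).\label{EFourier}
\end{equation}

\begin{lem}\label{LB}
\begin{enumerate}
\item $e^{-2\pi h(x)}\le f(x)\le e^{3c}$ for all $x\in D$.
\item For $H\ge0$,
$$|B(H)|\le e^{4c+\pi H}|D|^{1/2},\qquad\sum_{x\notin B(H)}f(x)\le e^{4c-\pi H}|D|^{1/2}.$$
\item The set $B=B(2c)$ satisfies $|B|\ge e^{-4c}|D|^{1/2}$ and $|B+B|\le e^{34c}|B|$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $Z_x(t)=\tr_{M^x}e^{-2\pi tL_0}=e^{-\pi ct/12}\ch_x(it)$.
By Lemma \ref{Ldim} and $4\sqrt{cn}\le2c+2n$, we have $Z_0(2)\le Z_0(1)\le2e^{2c}$.

(1): The lower bound is clear.
By (\ref{EFourier}), $f(x)\le f(0)=e^{\pi c/12}Z_0(1)\le e^{3c}$.

(2): We have $e^{\pi h(x)}Z_x(1)\le Z_x(1/2)$ and $\sum_x\ch_x(i/2)=|D|^{1/2}\ch_0(2i)$.
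Hence
$$\sum_{x\in D}e^{\pi h(x)}f(x)\le e^{5\pi c/24}Z_0(2)|D|^{1/2}\le e^{4c}|D|^{1/2}.$$
Both inequalities follow from this and (1).

(3): By (\ref{EFourier}), $\sum_xf(x)\ge|D|^{1/2}$.
By (2), $\sum_{x\in B}f(x)\ge\frac12|D|^{1/2}$, and (1) gives the first inequality.
The second follows from $B+B\subset B(8c)$ and (2).
\end{proof}

\subsection{Sets of modules with small monodromy}
In this subsection, we prove the key estimate, in which the assumption $V_1=0$ is used.

\begin{pro}\label{PKey}
Assume that $V_1=0$.
Let $H$ be a positive integer and let $S\subset B(H)$.
Suppose that there is a real matrix $(\beta(x,y))_{x,y\in S}$ of rank at most $r$ such that
$$\beta(x,y)\equiv b(x,y)\pmod\Z,\qquad|\beta(x,y)|<1/8$$
for all $x,y\in S$.
Then $|S|\le(2H+1)\,2^{r+4H}\dim V_{\le4H}$.
\end{pro}
\begin{proof}
For $x\in S$, the number $2h(x)-\beta(x,x)$ is an integer between $0$ and $2H$.
Let $S_n$ be the subset on which it equals $n$.
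For $x,y\in S_n$, set
$$F_{x,y}(z)=(1+z)^{n-\beta(x,y)}G_{x,y}(z).$$
By Lemma \ref{L4pt}, $F_{x,y}(z)=(1+z)^aP_{x,y}(z)$, where
\begin{align*}
a&=n-\beta(x,y)+h(x+y)-h(x)-h(y)\\
&=h(x+y)-\beta(x,y)-\tfrac12\beta(x,x)-\tfrac12\beta(y,y).
\end{align*}
The first line shows $a\in\Z$, and the second shows $a>-1$.
Hence $F_{x,y}$ is a polynomial, and
$$\deg F_{x,y}\le2n-h(x-y)+\tfrac12\beta(x,x)+\tfrac12\beta(y,y)-\beta(x,y),$$
with equality if $x=y$.
Thus $\deg F_{x,x}=2n$.
If $x\ne y$, then $h(x-y)\ge1/4$ by Lemma \ref{Lweight} (3), and $\deg F_{x,y}<2n$.
Therefore the coefficients $A(x,y)$ of $z^{2n}$ in $F_{x,y}$ form an invertible diagonal matrix indexed by $S_n$.

On the other hand, by (\ref{EG}),
$$A(x,y)=\sum_{m=0}^{2n}\binom{n-\beta(x,y)}{2n-m}\phi_y(v_{x,m}).$$
Write $\beta(x,y)=s_x\cdot t_y$ with $s_x,t_y\in\R^r$.
Each row of $A$ lies in the span of the functions $y\mapsto p(t_y)\phi_y(v)$, where $p$ is a polynomial in $r$ variables of degree at most $2n$ and $v\in V_{\le2n}$.
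Hence
$$|S_n|={\rm rank}\,A\le\binom{r+2n}{r}\dim V_{\le2n}\le2^{r+4H}\dim V_{\le4H}.$$
Summing over $n$, we obtain the proposition.
\end{proof}

\begin{rem}
If $V=V_L$ and $x,y$ are short vectors of $L^*$, then $n=0$, $\beta$ is the inner product, and $F_{x,y}=1$.
The matrix $A$ then has rank one, and $S$ can be arbitrarily large.
\end{rem}

\subsection{The order of the fusion group}
In this subsection, we construct a large set to which Proposition \ref{PKey} applies, and we prove Theorem B.

\begin{pro}\label{PS}
Let $T\ge c$ be an integer larger than a suitable absolute constant.
Suppose that $B=B(2c)$ is covered by at most $e^T$ translates of a convex coset progression $P$ of dimension at most $T$ with $|P|\le e^T|B|$.
Then there is a set $S\subset B(32c)$ with
$$|S|\ge e^{-O(T\log T)}|D|^{1/2}$$
which admits a matrix $\beta$ as in Proposition \ref{PKey} of rank $O(T\log T)$.
\end{pro}
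\begin{proof}
Let $A$ be the largest intersection of $B$ with a translate of $P$, and set $E=A-A$.
By (\ref{Esum}) and Lemma \ref{LB} (3),
\begin{equation}
|A|\ge e^{-2T}|P|,\qquad|A|\ge e^{-5T}|D|^{1/2},\qquad E-E\subset4P\cap B(32c).\label{EA}
\end{equation}

(i) We first find many modules having small monodromy with $P$.
There is $1\le k\le T^4$ such that $|(k+1)P|\le(1+T^{-2})|kP|$.
Otherwise Lemma \ref{Lcover} (1) would give $(1+T^{-2})^{T^4}\le(3T^4+3)^T$, which is false for large $T$.
Let $\mu$ be the uniform probability measure on $kP$, and set $\hat\mu(y)=\sum_x\mu(x)\e(b(x,y))\in[-1,1]$.
For $x\in P$, both $kP$ and $x+kP$ are contained in $(k+1)P$.
Hence $|1-\e(b(x,y))|\,|\hat\mu(y)|\le2T^{-2}$.
Let $\|t\|$ denote the distance from $t$ to $\Z$.
Since $|1-\e(t)|\ge4\|t\|$, we obtain
\begin{equation}
\|b(x,y)\|\le T^{-2}\qquad\text{if }x\in P\text{ and }|\hat\mu(y)|\ge1/2.\label{Esmall}
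\end{equation}

Let $\xi$ and $\xi'$ be independent random elements of $D$, each a sum of $T^2$ independent samples from $\mu$.
They take values in $T^6P$.
We have $|T^6P+A|\le|(T^6+1)P|$.
Hence, by Lemma \ref{Lcover} and (\ref{EA}), $T^6P$ can be partitioned into $e^{O(T\log T)}$ parts, each contained in a translate of $E$.
By the Cauchy--Schwarz inequality, $\xi$ and $\xi'$ lie in the same part with probability at least $e^{-O(T\log T)}$.
In that case $\xi-\xi'\in B(32c)$, and $f(\xi-\xi')\ge e^{-64\pi c}$.
Taking the expectation of (\ref{EFourier}) at $x=\xi-\xi'$, we obtain
$$\sum_{y\in D}f(y)\hat\mu(y)^{2T^2}=|D|^{1/2}\,\mathbb E f(\xi-\xi')\ge e^{-O(T\log T)}|D|^{1/2}.$$
By Lemma \ref{LB}, the terms with $|\hat\mu(y)|<1/2$ contribute at most $4^{-T^2}e^{3c}|D|^{1/2}$.
The terms with $h(y)>H$ contribute at most $e^{4c-\pi H}|D|^{1/2}$.
For large $T$ and a suitable $H=O(T\log T)$, each contribution is less than a quarter of the lower bound.
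Since $f\le e^{3c}$, the set
$$Y=\{y\in B(H)\mid|\hat\mu(y)|\ge1/2\}$$
satisfies $|Y|\ge e^{-O(T\log T)}|D|^{1/2}$.

(ii) Next, we move a large part of $Y$ into $4P$.
By (\ref{Esum}), $Y+A\subset B(2H+4c)$.
By Lemma \ref{LB} (2), (\ref{EA}) and Lemma \ref{Lcover} (2), $Y$ is covered by $e^{O(T\log T)}$ translates of $E$.
Let $Y_0$ be the largest intersection of $Y$ with one of them.
Take $y_0\in Y_0$ and set $S=Y_0-y_0$.
Then $S$ has the required size, and $S\subset4P\cap B(32c)$ by (\ref{EA}).

For $x\in D$ and $y\in S$, let $\beta(x,y)$ be the representative of $b(x,y)$ in $(-1/2,1/2]$.
Set $\beta(x)=(\beta(x,y))_{y\in S}\in\R^S$.
By (\ref{Esmall}), $|\beta(x,y)|\le2T^{-2}$ for $x\in P$.
Hence
\begin{equation}
\beta(\pm x_1\pm\dots\pm x_n)=\pm\beta(x_1)\pm\dots\pm\beta(x_n)\qquad(x_i\in P,\ n<T^2/4).\label{Eadd}
\end{equation}
In particular, $|\beta(x,y)|\le8T^{-2}<1/8$ for $x,y\in S$, and $\beta(S)$ lies in the span $U$ of $\beta(P)$.

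(iii) It remains to bound $r=\dim U$.
Choose $x_1,\dots,x_r\in P$ such that $\beta(x_1),\dots,\beta(x_r)$ span a parallelepiped of maximal volume in $U$.
By Cramer's rule, the coordinates of any element of $\beta(P)$ in this basis lie in $[-1,1]$.
Set $s=\lceil10T\log T\rceil$ and assume $r\ge s$.
The elements $x_I=3\sum_{i\in I}x_i$, $I\subset\{1,\dots,s\}$, lie in $3sP$.
If $I\ne J$, then by (\ref{Eadd}) some coordinate of $\beta(x_I-x_J)$ is $\pm3$, and hence $x_I-x_J\notin2P$.
Thus no translate of $P$ contains both $x_I$ and $x_J$.
By Lemma \ref{Lcover} (1), $2^s\le(9s)^T$, which is false for large $T$.
Therefore $r<s$.
\end{proof}

\begin{thm}\label{TB}
Let $V$ be a pointed VOA of central charge $c$ with $V_1=0$.
Then $\log|R(V)|\le C_\varepsilon c^{1+\varepsilon}$ for any $\varepsilon>0$.
\end{thm}
\begin{proof}
Let $\theta=1+\varepsilon/2$.
By Lemma \ref{LB} (3) and Theorem \ref{TFR}, the hypothesis of Proposition \ref{PS} holds with $T=\lceil Cc^\theta\rceil$, where $C$ depends only on $\theta$.
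Let $S$ be the resulting set.
By Lemma \ref{Ldim}, $\dim V_{\le128c}\le e^{O(c)}$.
Hence Proposition \ref{PKey} with $H=32c$ gives
$$e^{-O(T\log T)}|D|^{1/2}\le|S|\le e^{O(T\log T)}.$$
Thus $\log|D|=O(T\log T)$.
\end{proof}

\section{Bounds for automorphism groups}

\subsection{Holomorphic VOAs with $V_1=0$}
In this subsection, we bound $\Aut(V)$ by realizing abelian quotients of its subgroups inside fusion groups.

\begin{lem}\label{L24}
For any $n\ge1$, there are integers $u_1,\dots,u_{24}$ prime to $n$ such that $u_1^2+\dots+u_{24}^2\equiv0\pmod n$.
\end{lem}
\begin{proof}
It suffices to solve $\sum u_i^2=0$ in $p$-adic units for each prime $p$.
For $p=2,3$, the unit $-23$ is a square, so we may take $u_1=\dots=u_{23}=1$.
For $p\ge5$, the Cauchy--Davenport theorem shows that $-1$ is a sum of $23$ non-zero squares modulo $p$.
Hensel's lemma then gives $u_{24}$.
\end{proof}

\begin{pro}\label{Psection}
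Let $V$ be a holomorphic VOA of central charge $c$ with $V_1=0$, and let $H$ be a finite solvable subgroup of $\Aut(V)$.
Then there is a pointed VOA $U$ of central charge $24c$ such that $U_1=0$ and $|R(U)|=|H/[H,H]|^2$.
\end{pro}
\begin{proof}
Take $u_1,\dots,u_{24}$ as in Lemma \ref{L24} for $n=|H|$.
Let $\gamma_i$ be a field automorphism of $\C$ raising the $n$-th roots of unity to the power $u_i$.
Let $H$ act diagonally on
$$X={}^{\gamma_1}V\otimes\dots\otimes{}^{\gamma_{24}}V.$$
Then $X$ is holomorphic of central charge $24c$, and $X_1=0$.
By Proposition \ref{POrb} (3) and (4), $\omega(X)=0$.
Hence the category of $X^H$-modules is braided equivalent to $\mathcal Z(\Vect_H)$.

Let $1\neq g\in H$.
By Proposition \ref{POrb} (2) and Lemma \ref{Lweight} (3), the lowest weight of $({}^{\gamma_i}V)(g)$ is at least $1/4$.
Since $X(g)$ is the tensor product of these modules, its lowest weight is at least $6$.
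By Proposition \ref{POrb} (1), no $X^H$-module has a non-zero vector of weight $1$, and every irreducible module other than $X^H$ has positive lowest weight.
In particular, the categorical dimensions of the $X^H$-modules are positive, so the equivalence above preserves twists.

The objects of $\mathcal Z(\Vect_H)$ are the $H$-graded $H$-modules on which $H$ permutes the homogeneous components by conjugation.
Set $K=[H,H]$.
The group algebra $\C[K]$, with its natural grading and the conjugation action, is a connected commutative separable algebra in $\mathcal Z(\Vect_H)$ with trivial twist.
Its category of local modules is $\mathcal Z(\Vect_{H/K})$ (\cite[Section 3]{Da}).
By \cite{HKL,CKM}, this algebra defines a simple, rational and $C_2$-cofinite extension $U$ of $X^H$ whose module category is $\mathcal Z(\Vect_{H/K})$.
By the previous paragraph, $U$ is of CFT type and $U_1=0$; hence $U$ is also self-dual.
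Since $H/K$ is abelian, $\mathcal Z(\Vect_{H/K})$ has $|H/K|^2$ simple objects, and all of them are invertible.
\end{proof}

\begin{thm}\label{Thol}
Let $V$ be a holomorphic VOA of central charge $c$ with $V_1=0$.
Then $\log|\Aut(V)|\le C_\varepsilon c^{1+\varepsilon}$ for any $\varepsilon>0$.
\end{thm}
\begin{proof}
By Proposition \ref{PHan}, $n=|\Aut(V)|$ is finite, and we may assume $n\ge16$.
Let $N$ be a subgroup as in Theorem \ref{TSab}.
Then $[N,N]$ is abelian.
Applying Proposition \ref{Psection} and Theorem \ref{TB} to $H=N$ and to $H=[N,N]$, we obtain
$$\frac{\kappa\log n}{\log\log n}\le\log|N/[N,N]|+\log|[N,N]|\le C_\varepsilon(24c)^{1+\varepsilon}.$$
Since $\varepsilon>0$ is arbitrary, the factor $\log\log n$ can be absorbed, and the theorem follows.
\end{proof}

\subsection{Pointed VOAs with $V_1=0$}
In this subsection, we use self-dual codes to pass from pointed VOAs to holomorphic ones.
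Here $\Z_p$ denotes the ring of $p$-adic integers.

\begin{lem}\label{Lcode}
For any prime $p$, there is a direct summand $\mathcal C_p$ of $\Z_p^{48}$ of rank $24$ on which the standard inner product vanishes and whose reduction modulo $p$ has minimum weight at least $5$.
\end{lem}
\begin{proof}
For $p=2$, take the sum of two copies of the $2$-adic Golay code (\cite{CS}), which is self-dual and reduces to the extended binary Golay code.

Let $p$ be odd.
The quadratic space $\F_p^{48}$ is split.
Its orthogonal group is transitive on the $(p^{24}-1)(p^{23}+1)$ non-zero isotropic vectors.
Hence a random self-dual code contains a given non-zero vector with probability at most $1/(p^{23}+1)$.
There are at most $\binom{48}{4}p^4<p^{23}$ vectors of weight at most $4$.
Thus some self-dual code has minimum weight at least $5$.
It lifts to a self-dual code over $\Z_p$ by Hensel's lemma.
\end{proof}

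\begin{thm}\label{Tpointed}
Let $W$ be a pointed VOA of central charge $c$ with $W_1=0$.
Then $\log|\Aut(W)|\le C_\varepsilon c^{1+\varepsilon}$ for any $\varepsilon>0$.
\end{thm}
\begin{proof}
Let $D_p$ be the Sylow $p$-subgroup of $D=R(W)$, and set
$$\Lambda=\bigoplus_p\mathcal C_p\otimes_{\Z_p}D_p\subset D^{48}=R(W^{\otimes48}).$$
Then $|\Lambda|=|D|^{24}$.
Since the inner product vanishes on each $\mathcal C_p$, the quadratic form $h$ modulo $\Z$ vanishes on $\Lambda$.
By Proposition \ref{PEMS} (2), $\Lambda$ defines a holomorphic extension $X$ of $W^{\otimes48}$.

Any non-zero element of $\Lambda$ has a multiple of prime order $p$.
This multiple lies in $(\mathcal C_p/p\mathcal C_p)\otimes\{x\in D\mid px=0\}$, so it has at least $5$ non-zero coordinates.
By Lemma \ref{Lweight} (3), every non-zero element of $\Lambda$ therefore has lowest weight at least $5/4$.
Hence $X_1=0$.

The diagonal action of $\Aut(W)$ on $W^{\otimes48}$ is faithful and preserves $\Lambda$.
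Thus each of its elements lifts to $X$, and $|\Aut(W)|\le|\Aut(X)|$.
Since $X$ has central charge $48c$, the assertion follows from Theorem \ref{Thol}.
\end{proof}

\subsection{Arbitrary pointed VOAs}
In this subsection, we complete the proof of Theorem A.
Let $V$ be a pointed VOA of central charge $c$, and let $\h,\ell,W,L,\Gamma$ be as in Proposition \ref{PCoset}.

\begin{lem}\label{LW}
The VOA $W$ is pointed.
\end{lem}
\begin{proof}
Let $M$ be an irreducible $W$-module.
Its monodromies with the simple currents $W^\alpha$ form a character of $\Gamma/L$.
Hence there is $\lambda\in L^*$ such that $M\otimes V_{\lambda+L}$ has trivial monodromy with all $W^\alpha\otimes V_{\alpha+L}$.
The induced module is then an untwisted $V$-module.
It is irreducible, since its summands belong to distinct cosets of $L$.
Thus it is a simple current.
Induction is a tensor functor (\cite{CKM}), so it preserves Frobenius--Perron dimensions.
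Hence $M$ has dimension $1$, that is, $M$ is a simple current.
\end{proof}

The following theorem implies Theorem A, since $\ell\le c$.

\begin{thm}\label{TA}
Let $V$ be a pointed VOA of central charge $c$, and let $\ell$ be the rank of $V_1$.
Then for any $\varepsilon>0$,
$$|\Out(V)|\le(2\ell)!\,\exp\big(C_\varepsilon(c-\ell)^{1+\varepsilon}\big).$$
\end{thm}
\begin{proof}
All Cartan subalgebras of $V_1$ are conjugate under $\Inn(V)$.
Hence the stabilizer $N$ of $\h$ in $\Aut(V)$ maps onto $\Out(V)$.
Since $N$ preserves $W$ and $V_L$, we obtain a homomorphism $N\to O(L)\times\Aut(W)$.

Let $g$ be in its kernel.
The $\h$-weight spaces of $V$ are indexed by $\Gamma$, and they are irreducible modules for the subVOA generated by $W$ and $\h$.
Hence $g$ acts on them by scalars.
Since $V$ is simple, these scalars form an element of $\Hom(\Gamma,\C^\times)$.
Thus $g=\exp(a_0)$ for some $a\in\h$.
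Therefore $|\Out(V)|\le|O(L)|\,|\Aut(W)|$.
By Minkowski's theorem, $|O(L)|\le(2\ell)!$.
The second factor is bounded by Lemma \ref{LW} and Theorem \ref{Tpointed}.
\end{proof}

\begin{cor}\label{Cdet}
Let $V$ be a holomorphic VOA of central charge $c$, and let $L$ be its associated lattice, of rank $\ell$.
Then
$$|L^*/L|\le\exp\big(C_\varepsilon(c-\ell)^{1+\varepsilon}\big).$$
In particular, only finitely many discriminant forms occur for each value of $c-\ell$.
\end{cor}
\begin{proof}
By Proposition \ref{PCoset}, $|L^*/L|\le|R(W)|$.
Apply Lemma \ref{LW} and Theorem \ref{TB}.
\end{proof}

\begin{rem}\label{Rfinal}
If Theorem \ref{TFR} holds for an exponent $\theta$, then our proofs bound the logarithms of the orders in Theorems B and A by constant multiples of $c^\theta\log2c$ and $c^\theta(\log2c)^2$, respectively.
Thus \cite{San} alone gives both theorems with $3+\varepsilon$ in place of $1+\varepsilon$, and the polynomial Freiman--Ruzsa conjecture would allow $\theta=1$.
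We do not know whether the orders $c$ and $c\log c$ of the examples in Table \ref{Table} are the true ones.
\end{rem}

\end{document}
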